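\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\bs}{\backslash}
\newcommand{\1}{\mathsf{e}}
\newcommand{\below}{\mathop{\downarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\newcommand{\reach}[1]{\leadsto_{#1}}
\newcommand{\ngt}{{\sim}}
\newcommand{\truth}[1]{[\![ #1 ]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem*{theoremD*}{Theorem D}

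\begin{document}

\begin{frontmatter}

\title{From integrally closed semilattice-ordered monoids to lattice-ordered groups via~tight~diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  P\v{r}enosil asked which ordered algebras can be built from lattice-ordered groups ($\ell$-groups) by means of conuclei and nuclei. We show that the nuclear images of semilattice-ordered submonoids of $\ell$-groups coincide with the nuclear images of cancellative semilattice-ordered monoids, and that they are exactly the integrally closed semilattice-ordered monoids satisfying an explicit infinite list of inequalities. The list cannot be made finite, which refutes the conjecture that integral closure suffices. Under a weak completeness assumption the same axioms describe the nuclear images of conuclear images of $\ell$-groups, and without this assumption they describe the subalgebras of such images. Some such qualification is unavoidable: the nuclear images of conuclear images of (Abelian) $\ell$-groups do not form an elementary class.
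\end{abstract}

\end{frontmatter}

\section{Introduction}

  Several well-understood classes of residuated lattices come from lattice-ordered groups ($\ell$-groups). Mundici~\cite{mundici} represented MV-algebras as intervals in negative cones of Abelian $\ell$-groups, and Dvure\v{c}enskij~\cite{dvurecenskij} removed commutativity from this representation. Galatos and Tsinakis~\cite{gt} went on to replace negative cones by conuclei with a downward closed image, and intervals by arbitrary nuclei. All three theorems are instances of the scheme
\begin{align*}
  \alg{G} ~ \xrightarrow{\text{conucleus $\sigma$}} ~ \alg{G}_{\sigma} ~ \xrightarrow{\text{nucleus $\gamma$}} ~ (\alg{G}_{\sigma})_{\gamma},
\end{align*}
  which leads from an $\ell$-group through a cancellative residuated lattice to an integrally closed one.

  P\v{r}enosil~\cite{prenosil} asked for the range of this scheme when $\sigma$ and $\gamma$ are unrestricted. He solved its partially ordered version: the nuclear images of submonoids of partially ordered groups are the integrally closed partially ordered monoids. For semilattice-ordered monoids (s$\ell$-monoids) he settled the Abelian case, and he showed that each integral s$\ell$-monoid is a nuclear image of a cancellative one. He lifted these two results to finite, and more generally dually well-partially-ordered, residuated lattices. Two principal problems were left open, namely to describe the nuclear images of arbitrary cancellative s$\ell$-monoids, and to pass from cancellative s$\ell$-monoids to $\ell$-groups. The expected outcome was that the nuclear images of sub-s$\ell$-monoids of $\ell$-groups are just the integrally closed s$\ell$-monoids~\cite[Conjecture~A]{prenosil}.

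  We solve both problems, assuming neither integrality nor commutativity. The answer differs from the conjectured one. We then determine how far it carries over to residuated lattices.

\subsection*{Preliminaries}

  Our terminology is that of~\cite{prenosil}. An \emph{s$\ell$-monoid} is a monoid with unit $\1$ which is also a join semilattice, and in which products distribute over binary joins on both sides. It is \emph{integral} if $\1$ is its largest element. It is \emph{cancellative} if each of $xa \leq xb$ and $ax \leq bx$ implies $a \leq b$, and \emph{integrally closed} if each of $ax \leq a$ and $xa \leq a$ implies $x \leq \1$. Integral and cancellative s$\ell$-monoids are integrally closed. A \emph{residuated lattice (RL)} is an s$\ell$-monoid with binary meets and with operations $\bs$ and $/$ such that $b \leq a \bs c \iff ab \leq c \iff a \leq c / b$. Multiplication in an RL distributes over all existing joins. The elements below $\1$ in an RL $\alg{M}$ form an integral RL $\alg{M}^{-}$, its \emph{negative cone}.

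  A \emph{conucleus} is an interior operator $\sigma$ with $\sigma(a) \sigma(b) \leq \sigma(ab)$ and $\sigma(\1) = \1$. Its fixed points form a sub-s$\ell$-monoid, the \emph{conuclear image}. A \emph{nucleus} is a closure operator $\gamma$ with $\gamma(a) \gamma(b) \leq \gamma(ab)$. Its fixed points, with the operations $\gamma(ab)$ and $\gamma(a \vee b)$ and the unit $\gamma(\1)$, form the \emph{nuclear image}. Both constructions take RLs to RLs. We work up to isomorphism, and we handle nuclear images through the following routine reformulation.

\begin{fact} \label{fact: pair}
  An s$\ell$-monoid $\alg{M}$ is a nuclear image of an s$\ell$-monoid $\alg{S}$ if and only if there are a monoid homomorphism $\pi\colon \alg{S} \to \alg{M}$ and a map $f\colon \alg{M} \to \alg{S}$ such that
\begin{align*}
  \pi(f(a)) & = a, & \pi(s) \leq a & \iff s \leq f(a).
\end{align*}
  In that case $\pi$ preserves joins, $f$ is monotone, and $f(a) f(b) \leq f(ab)$. If moreover $\alg{S}$ is integrally closed, then so is $\alg{M}$, and $f(\1) = \1$.
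\end{fact}

\begin{proof}
  Given a nucleus $\gamma$, take $\pi \assign \gamma$ and let $f$ be the inclusion. Conversely, $\pi$ and $f$ are adjoint, so both are monotone, $\pi$ preserves joins, and $f \pi$ is a closure operator. From $\pi(f(a) f(b)) = ab$ we get $f(a) f(b) \leq f(ab)$. Thus $f \pi$ is a nucleus and $f$ is an isomorphism onto its image. Let $\alg{S}$ be integrally closed. Then $\1 \leq f(\1)$ and $f(\1) f(\1) \leq f(\1)$ give $f(\1) = \1$. If $ax \leq a$, then $f(a) f(x) \leq f(a)$, so $f(x) \leq \1$ and $x \leq \1$. The other implication is symmetric.
\end{proof}

  We call such $\pi, f$ a \emph{nuclear pair}. The fact applies to RLs as well, since their meets and residuals are determined by order and multiplication.

\subsection*{Main results}

  The axioms missing from the conjecture form what we call the \emph{walk condition} (Definition~\ref{def: walk}). This is a list of inequalities of the form $x_{1} \cdots x_{n} \leq u_{1} \vee \dots \vee u_{m}$, where the $u_{j}$ are products of variables. The simplest of them are $x \leq \1 \vee x^{k}$ for $k \geq 1$.

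\begin{theoremA*}[cf.\ Theorems~\ref{thm: sl} and~\ref{thm: conjecture}]
  The nuclear images of sub-s$\ell$-monoids of $\ell$-groups, the nuclear images of cancellative s$\ell$-monoids, and the integrally closed s$\ell$-monoids satisfying the walk condition form one and the same class. This class is not finitely axiomatizable.
\end{theoremA*}

  Integral s$\ell$-monoids satisfy the walk condition for trivial reasons. Hence the integral half of~\cite[Conjecture~A]{prenosil} is true, while the integrally closed half is false. Another consequence is that cancellative s$\ell$-monoids satisfy all the s$\ell$-monoidal equations of $\ell$-groups. This may be compared with the theorem of Colacito, Galatos, Metcalfe, and Santschi~\cite{cgms} that distributive lattice-ordered monoids satisfy all the inverse-free equations of $\ell$-groups.

  Call an RL \emph{fibrewise complete} if each non-empty subset on which the map $a \mapsto a \bs \1$ is constant has a join. Such a subset is bounded above by $\1 / (a \bs \1)$, so every conditionally complete RL is fibrewise complete. So is every $\ell$-group, and so is every dually well-partially-ordered RL. In the Abelian case the role of the walk condition is played by the \emph{square condition} of~\cite{prenosil}. It consists of the inequalities $x_{1} \cdots x_{n} \leq u_{1} \vee \dots \vee u_{n}$, where the $u_{j}$ are possibly empty products of the $x_{i}$ and each $x_{i}$ occurs exactly $n$ times on the right.

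\begin{theoremB*}[cf.\ Theorem~\ref{thm: rl}]
  A fibrewise complete RL is a nuclear image of a conuclear image of an $\ell$-group if and only if it is integrally closed and satisfies the walk condition. The $\ell$-group can be taken Abelian if and only if the RL is moreover commutative and satisfies the square condition.
\end{theoremB*}

  The finite case of this theorem is~\cite[Conjecture~B]{prenosil}. For arbitrary RLs we get an answer up to embedding.

\begin{theoremC*}[cf.\ Theorem~\ref{thm: embedding}]
  The subalgebras of nuclear images of conuclear images of $\ell$-groups form the variety of integrally closed RLs satisfying the walk condition. For Abelian $\ell$-groups they form the variety of commutative integrally closed RLs satisfying the square condition.
\end{theoremC*}

  One would like to delete the completeness assumption from Theorem~B. This is impossible, and further first-order axioms would not help.

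\begin{theoremD*}[cf.\ Theorem~\ref{thm: not elementary}]
  Neither the nuclear images of conuclear images of (Abelian) $\ell$-groups nor the nuclear images of cancellative RLs are closed under elementary subalgebras. In the Abelian case closure fails already among integral RLs.
\end{theoremD*}

\subsection*{Tight diagrams}

  To prove Theorem~A we need a map $f$ from $\alg{M}$ into an $\ell$-group such that
\begin{align} \label{eq: reflection}
  f(a_{1}) \cdots f(a_{n}) \leq f(b) \iff a_{1} \cdots a_{n} \leq b \qquad (n \geq 0).
\end{align}
  The same equivalence underlies the free nuclear preimage of~\cite{prenosil}. We realize it by automorphisms of chains, one chain for each failure $a_{1} \cdots a_{n} \nleq b$. The walk condition supplies a finite diagram on $n+1$ points which records this failure, and we enlarge the diagram one point at a time until it defines automorphisms.

  Finite diagrams were used to refute equations in $\ell$-groups by Holland and McCleary~\cite{hm}, and our linear orders on the prefixes of a word are akin to the preorders on initial subterms in~\cite{cgms}. In those papers any extension of the partial maps to automorphisms will do. Here the extension must satisfy $f(a) f(b) \leq f(ab)$ at every point. The invariant which makes this possible is \emph{tightness} (Definition~\ref{def: tight}), and integral closure is what keeps it intact.

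\section{The walk condition}

  In this section we introduce the walk condition and show that it follows from cancellativity but not from integral closure. Let $\alg{M}$ be an s$\ell$-monoid.

  A \emph{diagram} over $\alg{M}$ is a chain $D$ together with a set of \emph{edges} $p \edge{a} q$, where $p, q \in D$ and $a \in \alg{M}$ is the \emph{label}. A \emph{step} from $p$ to $q$ is either such an edge or, if $p > q$, the \emph{descent} from $p$ to~$q$. A \emph{walk} is a finite sequence of consecutive steps. There is an empty walk at each point. A walk is \emph{closed} if it ends where it starts. The \emph{value} of a walk is the product of the labels of its edges in the order traversed, the empty product being $\1$. We write
\begin{align*}
  p \reach{a} q \iff \text{some walk from $p$ to $q$ has value $\leq a$}.
\end{align*}
  Clearly $p \reach{a} q \reach{b} r$ implies $p \reach{ab} r$.

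  A \emph{diagram of the word} $a_{1}, \dots, a_{n}$ consists of distinct points $p_{0}, \dots, p_{n}$, linearly ordered in an arbitrary way, and the edges $p_{i-1} \edge{a_{i}} p_{i}$. The word thus has $(n+1)!$ diagrams.

\begin{definition} \label{def: walk}
  An s$\ell$-monoid satisfies the \emph{walk condition} if whenever $a_{1} \cdots a_{n} \nleq b$, where $n \geq 0$, the word $a_{1}, \dots, a_{n}$ has a diagram in which $p_{0} \reach{b} p_{n}$ fails.
\end{definition}

  This is an equational condition. In each diagram $D$ of a word of distinct variables $x_{1}, \dots, x_{n}$ choose a walk from $p_{0}$ to $p_{n}$, and let $u_{D}$ be the product of the variables along it. The walk condition says that
\begin{align} \label{eq: walk}
  x_{1} \cdots x_{n} \leq \bigvee_{D} u_{D}
\end{align}
  holds for all such choices. For example, let $n = 1$. If $p_{0} > p_{1}$ we may choose the descent, and if $p_{1} > p_{0}$ we may traverse the edge $k$ times. This gives $x \leq \1 \vee x^{k}$.

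\begin{fact} \label{fact: integral}
  Integral s$\ell$-monoids satisfy the walk condition.
\end{fact}

\begin{proof}
  In the diagram with $p_{0} > \dots > p_{n}$, the value of a walk is obtained from $a_{1} \cdots a_{n}$ by omitting some factors. It therefore lies above $a_{1} \cdots a_{n}$.
\end{proof}

  The next proof opens with a maximality argument of the kind familiar from the construction of valuation rings. By an \emph{ideal} we mean a possibly empty downset closed under binary joins.

\begin{theorem} \label{thm: cancellative}
  Cancellative s$\ell$-monoids satisfy the walk condition.
\end{theorem}

\begin{proof}
  We prove by induction on $n$ that if $z \assign a_{1} \cdots a_{n}$ lies outside an ideal $J$, then in some diagram of $a_{1}, \dots, a_{n}$ no walk from $p_{0}$ to $p_{n}$ has its value in $J$. The theorem is the case $J = \below b$. For $n = 0$ the only walk is empty and has value $z$.

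  Let $n \geq 1$. By Zorn's lemma we may assume that $J$ is maximal among the ideals omitting $z$. Call $t$ \emph{safe} if $s \notin J$ implies $ts \notin J$ for all $s$. We claim that
\begin{align} \label{eq: safe}
  \text{if $v \in J$ and $tv \notin J$, then $t$ is safe.}
\end{align}
  Suppose instead that $s \notin J$ and $ts \in J$. By maximality there is $j \in J$ with $z \leq j \vee tv$ and $z \leq j \vee s$. Enlarging $j$, we may assume that $v \vee ts \leq j$. Then $z \leq j \vee tj$ and $tz \leq tj \vee ts \leq j \vee tj$. Hence $(\1 \vee t) z \leq (\1 \vee t) j$, and cancellativity gives $z \leq j$, a contradiction.

  Apply the inductive hypothesis to $a_{2}, \dots, a_{n}$ and the ideal $\set{s}{a_{1} s \in J}$. We obtain a diagram on $p_{1}, \dots, p_{n}$, whose walks we call \emph{inner}. Let $A$ be the set of points from which some inner walk with value in $J$ leads to $p_{n}$. This is an upset. Insert $p_{0}$ below all points of $A$ and above all other points, and add the edge $p_{0} \edge{a_{1}} p_{1}$.

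  Consider first a walk from $p_{0}$ to $p_{n}$ which never returns to $p_{0}$. It consists of the new edge, or of a descent to a point outside $A$, followed by an inner walk. Its value lies outside $J$, by the inductive hypothesis in the first case and by the definition of $A$ in the second.

  Consider next a walk from $p_{0}$ which ends at its first return to $p_{0}$, and let $t$ be its value. Its last step is a descent from a point of $A$. Replace this step by an inner walk to $p_{n}$ with value $v \in J$. By the previous paragraph $tv \notin J$, so $t$ is safe by~\eqref{eq: safe}.

  Every walk from $p_{0}$ to $p_{n}$ consists of some walks of the second kind followed by one of the first kind. Its value therefore lies outside $J$.
\end{proof}

  Metcalfe and Santschi~\cite{ms} used the inequalities $x \leq \1 \vee x^{p}$ for large primes $p$ to show that the s$\ell$-monoidal equations of $\ell$-groups have no finite basis. We borrow this idea, but we need different algebras, since their flat extensions of cyclic groups are not integrally closed.

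\begin{proposition} \label{prop: primes}
  For each finite set of inequalities~\eqref{eq: walk} there is a commutative integrally closed RL which satisfies them but does not satisfy the walk condition.
\end{proposition}

\begin{proof}
  The non-empty downsets of $\Z^{2}$ which are bounded above form a commutative RL under union, intersection, the product $X + Y$, the unit $\below (0,0)$, and the residual $\set{z}{X + z \subseteq Y}$. It is integrally closed: if $X + z \subseteq X$, then the positive multiples of $z$ are bounded above, so $z \leq (0,0)$.

  Fix a prime $p$. Call a downset \emph{closed} if it contains each point of $\Z^{2}$ which is the average of a list of fewer than $p$ of its points, repetitions allowed. Principal downsets are closed, as are translates and intersections of closed downsets. In particular $\set{z}{X + z \subseteq Y}$ is closed whenever $Y$ is. The associated closure operator is therefore a nucleus. Its image $\alg{M}_{p}$ is a commutative integrally closed RL.

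  Since $p$ is prime, the downset $\set{(k,l)}{k + l < 0} \cup \{ (0,0), (p,-p) \}$ is closed. It omits $(1,-1)$, so $x \leq \1 \vee x^{p}$ fails in $\alg{M}_{p}$ for $x \assign \below (1,-1)$.

  On the other hand, each inequality~\eqref{eq: walk} holds in $\Z$ by Theorem~\ref{thm: cancellative}. Thus no integer linear functional is strictly larger on $(1, \dots, 1)$ than on all the exponent vectors of the words $u_{D}$. It follows that $(1, \dots, 1)$ is a rational convex combination of these vectors, say the average of a list of $m$ of them. For $z_{i} \in X_{i}$, the point $z_{1} + \dots + z_{n}$ is then the average of $m$ points of the form $u_{D}(z_{1}, \dots, z_{n}) \in u_{D}(X_{1}, \dots, X_{n})$. So the inequality holds in $\alg{M}_{p}$ for all $p > m$.
\end{proof}

  The algebra $\alg{M}_{2}$ is the RL of non-zero monomial fractional ideals in two variables $s, t$. The failure of $x \leq \1 \vee x^{2}$ in it is the familiar fact that $st \notin (s^{2}, t^{2})$.

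\section{From diagrams to automorphisms}

  We now extend diagrams of words to actions on chains. Throughout this section $\alg{M}$ is an integrally closed s$\ell$-monoid.

\begin{fact} \label{fact: rotation}
  If a closed walk has value $\leq \1$, then so does each of its cyclic shifts.
\end{fact}

\begin{proof}
  If $xy \leq \1$, then $xyx \leq x$, so $yx \leq \1$.
\end{proof}

  From now on some edges of a diagram may be \emph{marked}. A marked edge never has the label $\1$. The intention is that an edge $p \edge{a} q$ requires the automorphism assigned to $a$ to send $p$ at least as high as $q$, while a marked edge requires it to send $p$ exactly to $q$.

\begin{definition} \label{def: tight}
  A diagram is \emph{tight} if
\begin{enumerate}[\rm ({T}1)]
\item no non-empty closed walk has value $\leq \1$, and
\item each marked edge $p \edge{a} q$ is the only walk from $p$ to $q$ with value $\leq a$.
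\end{enumerate}
\end{definition}

\begin{lemma} \label{lemma: start}
  If $p_{0} \reach{b} p_{n}$ fails in some diagram of $a_{1}, \dots, a_{n}$, then it fails in a diagram of this word which is tight when no edge is marked.
\end{lemma}

\begin{proof}
  Among the diagrams in which it fails choose one, $D$, with the least number of pairs $i < j$ such that $p_{i} < p_{j}$. Suppose that $D$ has a non-empty closed walk with value $\leq \1$. Subdividing descents, we may assume that each of its descents joins two points adjacent in the chain. Edges increase the index of a point, so some descent of this walk decreases it. Say it leads from $p_{j}$ to $p_{i}$, where $i < j$. By Fact~\ref{fact: rotation}, the rest of the walk shows that $p_{i} \reach{\1} p_{j}$ in $D$.

  Let $D'$ result from exchanging the positions of $p_{i}$ and $p_{j}$ in the chain. The only step of $D'$ which is not a step of $D$ is the descent from $p_{i}$ to $p_{j}$, and it can be replaced by a walk in $D$ with value $\leq \1$. Hence $p_{0} \reach{b} p_{n}$ fails in $D'$ too. This contradicts the choice of $D$.
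\end{proof}

  An extension of a diagram $D$ by new points and edges is \emph{conservative} if it does not change any of the relations $\reach{a}$ between points of $D$.

\begin{lemma} \label{lemma: extension}
  Let $D$ be a tight diagram, $p \in D$, and $a \neq \1$. Then $D$ has a tight conservative extension in which a marked edge with label $a$ leaves $p$, and also one in which a marked edge with label $a$ enters $p$.
\end{lemma}

\begin{proof}
  Reversing the chain, the edges, and the multiplication of $\alg{M}$ exchanges the two claims, so we prove only the first. We may assume that no marked edge with label $a$ leaves $p$ in $D$. The set $C \assign \set{r \in D}{p \reach{a} r}$ is a downset. Form $D'$ by inserting a new point $q$ above $C$ and below $D \setminus C$, and adding the marked edge $p \edge{a} q$.

  Let $W$ be a walk in $D'$ between points of $D$. Each visit of $W$ to $q$ is a two-step \emph{passage} of one of the forms
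\begin{align*}
  & r' > q > r, & & p \edge{a} q > r,
\end{align*}
  where $r \in C$ and $r' \in D \setminus C$. Replace each passage of the first form by the descent $r' > r$, and each passage of the second form by a walk in $D$ from $p$ to $r$ with value $\leq a$. The result is a walk $W^{\flat}$ in $D$ whose value lies below that of $W$. Thus $D'$ is conservative.

  Now suppose that $W$ leads from $s \in D$ to $t \in D$ and has value $\leq c$, where either (a) $s = t$ and $c = \1$, or (b) $s \edge{c} t$ is a marked edge of $D$. We claim that $W$ avoids $q$. Since $D$ is tight, $W^{\flat}$ is empty in case~(a) and is that marked edge in case~(b). Thus all passages of $W$ have the second form. In case (b), exactly one piece of $W$ gives rise to the marked edge. This piece is either the edge itself or a passage, and its value $c'$ satisfies $c \leq c'$. In case (a) put $c' \assign \1$. In both cases the rest of $W$ consists of passages which were replaced by empty walks. The value of $W$ is therefore $a^{k} c' a^{l}$, where $k + l$ is the number of these passages.

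  If $k + l > 0$, then $\1 \leq a$, since an empty walk has value $\leq a$. From $a^{k} c' a^{l} \leq c$ we then get $ac \leq c$ or $ca \leq c$. Hence $a \leq \1$, contrary to $a \neq \1$. If $k + l = 0$ and $W$ visits $q$, then $W$ is a single passage, which was replaced by the marked edge. In that case $s = p$ and $c \leq a \leq c$, contrary to our assumption on $p$. This proves the claim.

  The claim and the tightness of $D$ give (T2) in $D'$ for the old marked edges, and (T1) for closed walks starting in $D$. A non-empty closed walk starting at $q$ has a cyclic shift starting in $D$, so (T1) holds in full by Fact~\ref{fact: rotation}.

  It remains to verify (T2) for the new edge. Take a walk from $p$ to $q$ with value $\leq a$. Its last step is not a descent from some $r' \in D \setminus C$, because conservativity would then put $r'$ in $C$. So it consists of a closed walk at $p$, with value $x$ say, followed by the new edge. Then $xa \leq a$, so $x \leq \1$, and the closed walk is empty by (T1).
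\end{proof}

  We write $\Aut \Omega$ for the $\ell$-group of automorphisms of a chain $\Omega$, acting on the right and ordered pointwise.

\begin{theorem} \label{thm: action}
  For each tight diagram $D$ there are a chain $\Omega$ extending $D$ and a monotone map $f\colon \alg{M} \to \Aut \Omega$ with $f(\1) = \1$ and $f(a) f(b) \leq f(ab)$ such that for $p, q \in D$
\begin{align*}
  q \leq p f(a) \iff p \reach{a} q \text{ in $D$}.
\end{align*}
\end{theorem}

\begin{proof}
  Walks are finite, so the union of a chain of tight conservative extensions is again one. Apply both parts of Lemma~\ref{lemma: extension}, by transfinite recursion, to all $p \in D$ and all $a \neq \1$. Do the same to the resulting diagram, and so on $\omega$ times. The union $\Omega$ is a tight conservative extension of $D$ in which, for each $a \neq \1$, marked edges with label $a$ leave and enter every point.

  Let $p \edge{a} q$ and $p' \edge{a} q'$ be distinct marked edges with $p \geq p'$. Then $q > q'$, since otherwise the walk $p \geq p' \edge{a} q' \geq q$ would violate (T2). By symmetry this also excludes $p = p'$. The marked edges with label $a$ therefore form the graph of an automorphism $f(a)$ of $\Omega$. Let $f(\1)$ be the identity.

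  If $q \leq p f(a)$, then clearly $p \reach{a} q$ in $\Omega$. If $p \reach{a} q$ and $q > p f(a)$, then appending the descent to $p f(a)$ gives a walk which violates (T2), or (T1) if $a = \1$. So $q \leq p f(a) \iff p \reach{a} q$ holds throughout $\Omega$. It follows that $f$ is monotone. Moreover $p \reach{a} p f(a) \reach{b} p f(a) f(b)$, whence $p f(a) f(b) \leq p f(ab)$. The equivalence in the statement follows by conservativity.
\end{proof}

\section{Nuclear images of cancellative \texorpdfstring{s$\ell$-monoids}{sl-monoids}}

  The two previous sections combine into the proof of Theorem~A.

\begin{theorem} \label{thm: sl}
  For each s$\ell$-monoid $\alg{M}$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\alg{M}$ is a nuclear image of a sub-s$\ell$-monoid of an $\ell$-group,
\item $\alg{M}$ is a nuclear image of a cancellative s$\ell$-monoid,
\item $\alg{M}$ is integrally closed and satisfies all s$\ell$-monoidal equations valid in $\ell$-groups,
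\item $\alg{M}$ is integrally closed and satisfies the walk condition.
\end{enumerate}
\end{theorem}

\begin{proof}
  By Fact~\ref{fact: pair}, nuclear images inherit integral closure and s$\ell$-monoidal equations. Hence (i) implies (ii) and (iii), and each of these implies (iv) by Theorem~\ref{thm: cancellative}.

  Assume (iv), and let $a_{1} \cdots a_{n} \nleq b$. By Lemma~\ref{lemma: start}, $p_{0} \reach{b} p_{n}$ fails in some tight diagram of $a_{1}, \dots, a_{n}$. The map $f$ which Theorem~\ref{thm: action} provides for this diagram satisfies $p_{i} \leq p_{i-1} f(a_{i})$ for each $i$, and so
\begin{align*}
  p_{0} f(b) < p_{n} \leq p_{0} f(a_{1}) \cdots f(a_{n}).
\end{align*}
  Take the product of these maps over all $a_{1}, \dots, a_{n}, b$ with $a_{1} \cdots a_{n} \nleq b$. This is a monotone map $f$ into an $\ell$-group $\alg{G}$ with $f(\1) = \1$ and $f(a) f(b) \leq f(ab)$, and it satisfies~\eqref{eq: reflection}.

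  Let $\alg{S}$ be the sub-s$\ell$-monoid of $\alg{G}$ generated by the range of $f$. Each $s \in \alg{S}$ is a finite join of products $s = \bigvee_{j} \prod_{k} f(a_{jk})$. Put $\pi(s) \assign \bigvee_{j} \prod_{k} a_{jk}$. By~\eqref{eq: reflection}, $\pi(s) \leq b \iff s \leq f(b)$ for each $b$. In particular $\pi(s)$ does not depend on the representation of $s$. It follows that $\pi$ is a homomorphism with $\pi(f(a)) = a$. Thus $\pi, f$ is a nuclear pair.
\end{proof}

\begin{theorem} \label{thm: conjecture}
  The class described in Theorem~\ref{thm: sl} is not finitely axiomatizable. In particular it omits some integrally closed s$\ell$-monoids. However, each integral s$\ell$-monoid is a nuclear image of a sub-s$\ell$-monoid of the negative cone of an $\ell$-group.
\end{theorem}

\begin{proof}
  If the class were finitely axiomatizable, then by compactness finitely many of the inequalities~\eqref{eq: walk} would suffice in (iv), contrary to Proposition~\ref{prop: primes}. An integral s$\ell$-monoid satisfies (iv) by Fact~\ref{fact: integral}, and in the above proof $f(a) \leq f(\1) = \1$ for each $a$.
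\end{proof}

\section{Nuclear images of cancellative RLs}

  To pass to residuated lattices we must enlarge the sub-s$\ell$-monoid $\alg{S}$ to a conuclear image while keeping $\alg{M}$ as a nuclear image. We do this inside the given $\ell$-group, so the argument covers the Abelian case at the same time.

  We use the following results of Gil-F\'{e}rez, Lauridsen, and Metcalfe~\cite[Section~2]{glm}. In an integrally closed RL $\alg{M}$ we have $a \bs \1 = \1 / a$. Denote this element by $\ngt a$. The map $a \mapsto \overline{a} \assign \ngt \ngt a$ is a nucleus, its image is an $\ell$-group $\alg{H}$ with unit $\1$, and it is a homomorphism of RLs from $\alg{M}$ onto $\alg{H}$. In particular $\overline{\ngt a} = \overline{a}^{\,-1}$. Note that $\overline{a} = \overline{b}$ if and only if $\ngt a = \ngt b$.

  In the next lemma and proposition, $\alg{M}$ is an RL, $\alg{S}$ is a sub-s$\ell$-monoid of an $\ell$-group $\alg{G}$, and $\pi\colon \alg{S} \to \alg{M}$ and $f\colon \alg{M} \to \alg{S}$ form a nuclear pair. Shrinking $\alg{S}$ and $\alg{G}$ if necessary, we assume that the range of $f$ generates $\alg{S}$ as an s$\ell$-monoid and $\alg{G}$ as an $\ell$-group. By Fact~\ref{fact: pair}, $\alg{M}$ is integrally closed and $f(\1) = \1$. Let $\varphi\colon \alg{S} \to \alg{H}$ be the homomorphism of s$\ell$-monoids $\varphi(s) \assign \overline{\pi(s)}$.

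\begin{lemma} \label{lemma: maximum}
  For each $g \in \alg{G}$ the set $\set{\varphi(x)}{x \in \alg{S} \text{ and } x \leq g}$ has a largest element.
\end{lemma}

\begin{proof}
  For $t \in \alg{S}$ put $t^{\dagger} \assign f(\ngt \pi(t))$. Then $t^{\dagger} t \leq \1$ and $\varphi(t^{\dagger}) = \varphi(t)^{-1}$. We first show that
\begin{align} \label{eq: meets}
  \text{for all $s, t \in \alg{S}$ there is $r \in \alg{S}$ with $r \leq s \wedge t$ and $\varphi(r) = \varphi(s) \wedge \varphi(t)$.}
\end{align}
  Suppose that $t = \1$ and $s = f(a) s'$ with $s' \in \alg{S}$. Take $r \assign f(a \wedge \ngt \pi(s')) s'$. Then $r \leq s$ and $r \leq (s')^{\dagger} s' \leq \1$, and
\begin{align*}
  \varphi(r) = (\overline{a} \wedge \varphi(s')^{-1}) \varphi(s') = \varphi(s) \wedge \1.
\end{align*}
  An arbitrary $s$ is a finite join of elements of this form. Since $\alg{H}$ is distributive, the join of the corresponding elements $r$ settles the case $t = \1$. For arbitrary $t$, choose $r_{0} \leq s t^{\dagger} \wedge \1$ in $\alg{S}$ with $\varphi(r_{0}) = \varphi(s) \varphi(t)^{-1} \wedge \1$ and take $r \assign r_{0} t$. This proves~\eqref{eq: meets}.

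  Say that a pair $(s, t)$ of elements of $\alg{S}$ \emph{encloses} $g$ if $s \leq g$, $t \leq g^{-1}$, and $\varphi(t) = \varphi(s)^{-1}$. Each $s \in \alg{S}$ is enclosed by $(s, s^{\dagger})$. If $(s_{1}, t_{1})$ encloses $g_{1}$ and $(s_{2}, t_{2})$ encloses $g_{2}$, then $(t_{1}, s_{1})$ encloses $g_{1}^{-1}$ and $(s_{1} s_{2}, t_{2} t_{1})$ encloses $g_{1} g_{2}$. Moreover $(s_{1} \vee s_{2}, r)$ encloses $g_{1} \vee g_{2}$, where $r$ is obtained from $t_{1}, t_{2}$ by~\eqref{eq: meets}. Hence each $g \in \alg{G}$ is enclosed by some $(s, t)$. If $x \in \alg{S}$ and $x \leq g$, then $xt \leq \1$, so $\varphi(x) \leq \varphi(t)^{-1} = \varphi(s)$.
\end{proof}

\begin{proposition} \label{prop: conucleus}
  If $\alg{M}$ is fibrewise complete, then it is a nuclear image of a conuclear image of $\alg{G}$. If it is moreover integral, then $\alg{G}$ may be replaced by $\alg{G}^{-}$.
\end{proposition}

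\begin{proof}
  For $g \in \alg{G}$ define
\begin{align*}
  \delta(g) & \assign \bigvee \set{\pi(x)}{x \in \alg{S} \text{ and } x \leq g}, & \sigma(g) & \assign g \wedge f(\delta(g)).
\end{align*}
  To see that the join exists, let $s \leq g$ attain the maximum in Lemma~\ref{lemma: maximum}. The elements $\pi(x \vee s)$ have the same upper bounds as the elements $\pi(x)$, and they all have the image $\varphi(s)$ in $\alg{H}$. So fibrewise completeness applies.

  The map $\delta$ is monotone and extends $\pi$. Since multiplication in $\alg{M}$ distributes over existing joins, $\delta(g) \delta(h) \leq \delta(gh)$. If $x \in \alg{S}$ and $x \leq g$, then $x \leq f(\delta(g))$. Thus $g$ and $\sigma(g)$ lie above the same elements of~$\alg{S}$. It follows that $\sigma$ fixes $\alg{S}$ pointwise and that $\delta(\sigma(g)) = \delta(g)$, so $\sigma$ is an interior operator. It is a conucleus, because
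\begin{align*}
  \sigma(g) \sigma(h) \leq gh \wedge f(\delta(g) \delta(h)) \leq \sigma(gh).
\end{align*}
  Its image $\alg{G}_{\sigma}$ consists of those $g$ for which $g \leq f(\delta(g))$. Since $\delta(f(a)) = a$, for $g \in \alg{G}_{\sigma}$ we have $\delta(g) \leq a \iff g \leq f(a)$. For $g, h \in \alg{G}_{\sigma}$ we also have $gh \leq f(\delta(g) \delta(h))$, so $\delta(gh) \leq \delta(g) \delta(h)$. Therefore $\delta$ is a monoid homomorphism on $\alg{G}_{\sigma}$, and $\delta, f$ is a nuclear pair between $\alg{G}_{\sigma}$ and $\alg{M}$.

  If $\alg{M}$ is integral, then $\sigma(g) \leq f(\1) = \1$, so the restriction of $\sigma$ to $\alg{G}^{-}$ has the same image.
\end{proof}

  In the Abelian case we use~\cite[Theorem~C]{prenosil} in place of Theorem~\ref{thm: sl}. It states that an s$\ell$-monoid is a nuclear image of a sub-s$\ell$-monoid of an Abelian $\ell$-group if and only if it is commutative and integrally closed and satisfies the square condition. We also use the theorem of Montagna and Tsinakis~\cite{mt} that the commutative cancellative RLs are the conuclear images of Abelian $\ell$-groups.

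\begin{theorem} \label{thm: rl}
  For each fibrewise complete RL $\alg{M}$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\alg{M}$ is a nuclear image of a conuclear image of an (Abelian) $\ell$-group,
\item $\alg{M}$ is a nuclear image of a (commutative) cancellative RL,
\item $\alg{M}$ is integrally closed and satisfies the walk condition (respectively, commutativity and the square condition).
\end{enumerate}
\end{theorem}

\begin{proof}
  Conuclear images of $\ell$-groups are cancellative, so (i) implies (ii). By Theorem~\ref{thm: sl}, or by the two results just quoted, (ii) implies (iii), and (iii) implies that $\alg{M}$ is a nuclear image of a sub-s$\ell$-monoid of an (Abelian) $\ell$-group. Proposition~\ref{prop: conucleus} then gives (i).
\end{proof}

  A finite integrally closed RL is integral, since its top element satisfies $\top \cdot \top \leq \top$. Together with Fact~\ref{fact: integral} and the last clause of Proposition~\ref{prop: conucleus}, the theorem therefore confirms~\cite[Conjecture~B]{prenosil}: a finite RL is a nuclear image of a conuclear image of an $\ell$-group, or of its negative cone, if and only if it is integral.

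\begin{lemma} \label{lemma: completion}
  Each integrally closed RL $\alg{M}$ embeds into a fibrewise complete integrally closed RL which satisfies the same s$\ell$-monoidal equations.
\end{lemma}

\begin{proof}
  The ideals of $\alg{M}$ form an RL with the product $\below \set{ij}{i \in I, j \in J}$ and the residuals $I \bs J = \set{x}{Ix \subseteq J}$ and $J / I = \set{x}{xI \subseteq J}$. The map $a \mapsto \below a$ embeds $\alg{M}$ into it. Let $\widehat{\alg{M}}$ consist of the ideals $I$ for which $\set{\overline{x}}{x \in I}$ has a largest element $m(I)$. It contains the principal ideals.

  Let $I, J \in \widehat{\alg{M}}$, and let $i \in I$ and $j \in J$ attain $m(I)$ and $m(J)$. Then $ij$, $i \vee j$, and $i \wedge j$ show that the product, join, and intersection of $I$ and $J$ lie in $\widehat{\alg{M}}$. Each $y \in I$ satisfies $y \leq \overline{i}$, hence $y \cdot \ngt i \leq \1$. Thus $\ngt i \cdot j \in I \bs J$, while each $x \in I \bs J$ satisfies $\overline{i} \, \overline{x} \leq \overline{j}$. So $I \bs J \in \widehat{\alg{M}}$ and $m(I \bs J) = m(I)^{-1} m(J)$. The residual $J / I$ is symmetric. Hence $\widehat{\alg{M}}$ is a subalgebra. It is integrally closed because $m(I \bs I) = \1 = m(I / I)$.

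  Next, $I \bs \below \1 = \below \ngt i$, and this ideal determines $m(I)$. If $m$ is constant on a non-empty family of ideals in $\widehat{\alg{M}}$, then the ideal generated by their union lies in $\widehat{\alg{M}}$, with the same value of $m$. So $\widehat{\alg{M}}$ is fibrewise complete. Finally, non-empty ideals are directed, so for each s$\ell$-monoidal term $t$ we have $t(I_{1}, \dots, I_{n}) = \below \set{t(a_{1}, \dots, a_{n})}{a_{k} \in I_{k}}$. Thus s$\ell$-monoidal equations pass from $\alg{M}$ to $\widehat{\alg{M}}$.
\end{proof}

\begin{theorem} \label{thm: embedding}
  An RL embeds into a nuclear image of a conuclear image of an (Abelian) $\ell$-group if and only if it embeds into a nuclear image of a (commutative) cancellative RL, if and only if it satisfies condition (iii) of Theorem~\ref{thm: rl}.
\end{theorem}

\begin{proof}
  The implications from (i) to (ii) to (iii) in Theorem~\ref{thm: rl} did not use completeness. Condition~(iii) is equational, since integral closure amounts to $x \bs x = \1 = x / x$, so it passes to subalgebras. Conversely, if $\alg{M}$ satisfies (iii), apply Theorem~\ref{thm: rl} to the extension given by Lemma~\ref{lemma: completion}.
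\end{proof}

\section{Nuclear images and first-order axioms}

  We finally show that the classes of RLs in conditions (i) and (ii) of Theorem~\ref{thm: rl} are not elementary. We construct an elementary subalgebra $\alg{N}$ of a countable power of an RL $\alg{B}$ such that every set of coordinates defined from elements of $\alg{N}$ is finite or cofinite. A single meet in a cancellative preimage of $\alg{N}$ would define the set of even coordinates.

  For $h = (h_{1}, h_{2}) \in \Z^{2}$ put $|h| \assign h_{1} + h_{2}$. The map $(h, k) \mapsto (h, \min(k, |h|))$ is a conucleus on the $\ell$-group $\Z^{2} \times \Z$, and the map $(h, k) \mapsto (h, \max(k, |h| - 3))$ is a nucleus on its image. Let $\alg{B}$ be the resulting nuclear image. Both maps restrict to negative cones, so $\alg{B}^{-}$ arises from the negative cone of $\Z^{3}$ in the same way.

  Replacing $k$ by $t \assign |h| - k$, we write the elements of $\alg{B}$ as $\langle h, t \rangle$ with $t \in \{ 0, 1, 2, 3 \}$. Then
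\begin{gather*}
  \langle h, t \rangle \cdot \langle h', t' \rangle = \langle h + h', \min(t + t', 3) \rangle, \\
  \langle h, t \rangle \leq \langle h', t' \rangle \iff h + j \leq h' \text{ and } t' \leq t + |j| \text{ for some } j \in \{ 0, 1, 2, 3 \}^{2}.
\end{gather*}
  We identify $h \in \Z^{2}$ with the invertible element $\langle h, 0 \rangle$ and keep the multiplicative notation. These elements are ordered as in $\Z^{2}$. Put $d \assign (1, -2)$ and $q \assign (-2, 1)$. Both lie below $\langle (1,1), 3 \rangle$ and $\1$ does not, so
\begin{align} \label{eq: dq}
  \1 \nleq d \vee q \quad \text{in $\alg{B}$}.
\end{align}

  Let $I \assign \{ 1, 2, \dots \}$. Put $(u_{i}, v_{i}) \assign (2 \cdot i!, i!)$ for even $i$ and $(u_{i}, v_{i}) \assign (i!, 2 \cdot i!)$ for odd $i$. Let $N$ be the set of those sequences in $\alg{B}^{I}$ which for all large $i$ are equal to
\begin{align*}
  \langle (\alpha u_{i} + k, \beta v_{i} + l), t \rangle,
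\end{align*}
  where $\alpha, \beta \in \Q$, $k, l \in \Z$, and $t$ do not depend on $i$. For a first-order formula $\theta$ with parameters from $\alg{B}^{I}$, let $\truth{\theta}$ be the set of coordinates at which $\theta$ holds in $\alg{B}$.

\begin{lemma} \label{lemma: cofinite}
  For formulas with parameters from $N$, each set $\truth{\theta}$ is finite or cofinite, and for each $\theta(y)$ there is $b \in N$ with $\truth{\exists y \, \theta(y)} = \truth{\theta(b)}$. In particular, $N$ is the universe of a subalgebra $\alg{N}$ of $\alg{B}^{I}$.
\end{lemma}

\begin{proof}
  Recall that Presburger arithmetic eliminates quantifiers in the language of ordered groups with $1$ and congruences, and that the lexicographic product $\Q \times \Z$ is one of its models~\cite[Section~3.1]{marker}. The numbers $u_{i}$ tend to infinity, and each positive integer divides almost all of them. So a quantifier-free formula, and therefore any Presburger formula, has for all large $i$ the same truth value on integers $\alpha_{j} u_{i} + k_{j}$ as it has on the elements $(\alpha_{j}, k_{j})$ of $\Q \times \Z$. In particular, if an existential Presburger statement about such sequences holds for infinitely many $i$, then a sequence of the same form witnesses it for almost all $i$. The same applies to $v_{i}$.

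  The operations of $\alg{B}$ are definable from order and multiplication, and our description of these two never compares a first coordinate with a second one. By induction on formulas, once the $t$-components of its free variables are fixed, each formula is equivalent in $\alg{B}$ to a finite disjunction of formulas $\psi_{1} \mathbin{\&} \psi_{2}$, where $\psi_{1}$ is a Presburger formula about first coordinates and $\psi_{2}$ is one about second coordinates. This gives the first claim.

  If $\truth{\exists y \, \theta(y)}$ is infinite, then one $t$-component of $y$ and one disjunct work for infinitely many $i$. By the first paragraph some $b \in N$ is a witness for almost all $i$. Since $N$ is closed under changing finitely many coordinates, the second claim follows, both in this case and in the case where $\truth{\exists y \, \theta(y)}$ is finite. Applying it to the graphs of the operations shows that $N$ is closed under them.
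\end{proof}

  The next lemma is an instance of the Feferman--Vaught theorem~\cite{fv} in its version for Boolean products~\cite{comer,bw}. We include the short argument.

\begin{lemma} \label{lemma: elementary}
  $\alg{N}$ is an elementary subalgebra of $\alg{B}^{I}$, and $\alg{N}^{-}$ is an elementary subalgebra of $(\alg{B}^{-})^{I}$.
\end{lemma}

\begin{proof}
  Let $(\alg{P}, \mathcal{A})$ be either $\alg{N}$ with the Boolean algebra of finite and cofinite subsets of $I$, or $\alg{B}^{I}$ with the power set of $I$. We claim that for each formula $\chi$ there are formulas $\theta_{1}, \dots, \theta_{m}$ and a formula $\Phi$ in the language of Boolean algebras, the same for both pairs, such that for all parameters from $\alg{P}$
\begin{align*}
  \alg{P} \models \chi \iff \mathcal{A} \models \Phi(\truth{\theta_{1}}, \dots, \truth{\theta_{m}}).
\end{align*}
  Atomic formulas and connectives are immediate. To treat $\exists y \, \chi$, we may assume that the $\theta_{j}$ are mutually exclusive and exhaustive. Then $\exists y \, \chi$ holds if and only if $I$ is a disjoint union of sets $Y_{j} \subseteq \truth{\exists y \, \theta_{j}}$ from $\mathcal{A}$ which satisfy $\Phi$. For the right-to-left direction, choose a witness for each $\exists y \, \theta_{j}$ and patch these together along the sets $Y_{j}$. In $\alg{N}$ the witnesses exist by Lemma~\ref{lemma: cofinite}, and patching is possible because one $Y_{j}$ is cofinite.

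  Infinite atomic Boolean algebras eliminate quantifiers down to the predicates ``at least $k$ atoms lie below~$x$'', by the classical results of Skolem and Tarski. The first Boolean algebra is thus an elementary subalgebra of the second, and the claim about $\alg{N}$ follows. It passes to negative cones because these are definable.
\end{proof}

  Let $p \in \alg{N}$ be the sequence $p_{i} \assign (u_{i}, -v_{i})$. Thus $p_{i} = q^{-i!}$ for even $i$ and $p_{i} = d^{\,i!}$ for odd $i$. We also write $q$ for the constant sequence. For $h \in \Z^{2}$, let $h^{(i)} \in \alg{N}$ be the sequence with the value $h$ at $i$ and the value $(-u_{j} - 2, -v_{j} - 1)$ at each $j \neq i$. The latter values are small enough for the inequalities between sequences used below to hold at all $j \neq i$.

\begin{proposition} \label{prop: N}
  $\alg{N}$ is not a nuclear image of any cancellative RL.
\end{proposition}

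\begin{proof}
  Suppose that $\pi, f$ is a nuclear pair between a cancellative RL $\alg{L}$ and $\alg{N}$. Put
\begin{align*}
  z & \assign \1 \wedge (f(p) \vee f(q)), & c & \assign \pi(z).
\end{align*}
  Then $c \leq \1$. We show that $\truth{c = \1}$ is the set of even numbers, contrary to Lemma~\ref{lemma: cofinite}. Fix $i$ and let $n \assign i!$.

  If $i$ is even, take $\rho \assign (q^{-1})^{(i)}$ and $r \assign f(\rho)$. We have $q \rho \leq \1$ and $q \rho^{n+1} \leq p$ in $\alg{N}$, so $f(q) r \leq \1$ and $f(q) r^{n+1} \leq f(p)$ in $\alg{L}$. Theorem~\ref{thm: cancellative} gives $r \leq \1 \vee r^{n+1}$, hence $f(q) r \leq f(q) \vee f(p)$. Therefore $f(q) r \leq z$ and $q \rho \leq c$. In particular $c_{i} = \1$.

  If $i$ is odd, take $\rho \assign (d^{-1})^{(i)}$ and $r \assign f(\rho)$. We have $\rho^{n} p \leq \1$, so $r^{n} f(p) \leq \1$ and $r^{n} z \leq \1 \vee r^{n} f(q)$. Let $w \assign \1 \vee r \vee \dots \vee r^{n-1}$. Since $z \leq \1$,
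\begin{align*}
  w r z \leq w \vee r^{n} z \leq w (\1 \vee r f(q)).
\end{align*}
  Cancelling $w$ and applying $\pi$ gives $\rho c \leq \1 \vee \rho q$. Hence $c_{i} \leq d \vee q$, and $c_{i} \neq \1$ by~\eqref{eq: dq}.
\end{proof}

\begin{proposition} \label{prop: N minus}
  $\alg{N}^{-}$ is not a nuclear image of any commutative cancellative RL.
\end{proposition}

\begin{proof}
  Suppose that $\pi, f$ is a nuclear pair between a commutative cancellative RL $\alg{L}$ and $\alg{N}^{-}$. As an s$\ell$-monoid, $\alg{L}$ embeds into an Abelian $\ell$-group, hence into a product of totally ordered Abelian groups. So it satisfies every s$\ell$-monoidal quasi-equation which holds in those groups. Let $a_{j} \assign (-u_{j}, -1)$. Then $(ap)_{j} = (0, -v_{j} - 1)$ and $(aq)_{j} = (-u_{j} - 2, 0)$, so $a, ap, aq \in \alg{N}^{-}$. Put
\begin{align*}
  z & \assign f(a) \wedge (f(ap) \vee f(aq)), & c & \assign \pi(z).
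\end{align*}
  Then $c \leq a$. It suffices to show that $\truth{c = a}$ is the set of even numbers. Fix $i$ and let $n \assign i!$.

  If $i$ is even, take $x \assign f((-2,0)^{(i)})$ and $y \assign f((0,-1)^{(i)})$. Then $x^{n} y \leq f(a)$ and
\begin{align*}
  x^{n} y \leq x^{n+1} \vee y^{n+1} \leq f(aq) \vee f(ap).
\end{align*}
  So $x^{n} y \leq z$. Since $\pi(x^{n} y)_{i} = a_{i}$, we get $c_{i} = a_{i}$.

  If $i$ is odd, take $x \assign f((-1,0)^{(i)})$ and $y \assign f((0,-2)^{(i)})$. From $z \leq f(ap) \vee f(aq)$ we infer
\begin{align*}
  z x y^{n-1} \leq z y^{n} \vee f(ap) x^{n} \vee f(aq) x y^{n-1}.
\end{align*}
  Indeed, in a totally ordered Abelian group the first joinand is an upper bound if $x \leq y$, and one of the other two is an upper bound if $y \leq x$. Apply $\pi$, evaluate at $i$, and divide in $\alg{B}$ by the invertible element $\pi(x y^{n-1})_{i}$. Since $\pi(y)_{i} = d \, \pi(x)_{i}$ and $p_{i} = d^{n}$, we obtain $c_{i} \leq c_{i} d \vee a_{i} d \vee a_{i} q \leq a_{i} (d \vee q)$. Thus $c_{i} \neq a_{i}$ by~\eqref{eq: dq}.
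\end{proof}

\begin{theorem} \label{thm: not elementary}
  None of the following classes of RLs is closed under elementary subalgebras:
\begin{enumerate}[\rm (i)]
\item nuclear images of cancellative RLs,
\item nuclear images of conuclear images of $\ell$-groups,
\item nuclear images of conuclear images of Abelian $\ell$-groups,
\item nuclear images of conuclear images of negative cones of Abelian $\ell$-groups.
\end{enumerate}
\end{theorem}

\begin{proof}
  These classes are closed under direct products. So the first three contain $\alg{B}^{I}$ and the last contains $(\alg{B}^{-})^{I}$. Apply Lemma~\ref{lemma: elementary} and Propositions~\ref{prop: N} and~\ref{prop: N minus}.
\end{proof}

  In particular $\alg{N}^{-}$ is a commutative integral RL which satisfies the square condition and lies outside the classes (iii) and (iv). The finiteness assumption of~\cite[Theorem~E]{prenosil} can therefore be relaxed to completeness, by Theorem~\ref{thm: rl}, but it cannot be dropped.

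  One question remains open. The classes (i) and (ii) of Theorem~\ref{thm: not elementary} have the same fibrewise complete members and the same subalgebras, but we do not know whether they are equal. Equivalently, is every cancellative RL a nuclear image of a conuclear image of an $\ell$-group?

\begin{thebibliography}{99}

\bibitem{bw}
S.~Burris and H.~Werner, Sheaf constructions and their elementary properties, Trans.\ Amer.\ Math.\ Soc.\ 248 (1979), 269--309.

\bibitem{cgms}
A.~Colacito, N.~Galatos, G.~Metcalfe, and S.~Santschi, From distributive $\ell$-monoids to $\ell$-groups, and back again, J.~Algebra 601 (2022), 129--148.

\bibitem{comer}
S.~D.~Comer, Elementary properties of structures of sections, Bol.\ Soc.\ Mat.\ Mexicana 19 (1974), 78--85.

\bibitem{dvurecenskij}
A.~Dvure\v{c}enskij, Pseudo MV-algebras are intervals in $\ell$-groups, J.~Aust.\ Math.\ Soc.\ 72 (2002), 427--445.

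\bibitem{fv}
S.~Feferman and R.~L.~Vaught, The first order properties of products of algebraic systems, Fund.\ Math.\ 47 (1959), 57--103.

\bibitem{gt}
N.~Galatos and C.~Tsinakis, Generalized MV-algebras, J.~Algebra 283 (2005), 254--291.

\bibitem{glm}
J.~Gil-F\'{e}rez, F.~M.~Lauridsen, and G.~Metcalfe, Integrally closed residuated lattices, Studia Logica 108 (2020), 1063--1086.

\bibitem{hm}
W.~C.~Holland and S.~H.~McCleary, Solvability of the word problem in free lattice-ordered groups, Houston J.~Math.\ 5 (1979), 99--105.

\bibitem{marker}
D.~Marker, Model Theory: An Introduction, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem{ms}
G.~Metcalfe and S.~Santschi, Equational theories of idempotent semifields, arXiv:2402.09876.

\bibitem{mt}
F.~Montagna and C.~Tsinakis, Ordered groups with a conucleus, J.~Pure Appl.\ Algebra 214 (2010), 71--88.

\bibitem{mundici}
D.~Mundici, Interpretation of AF $C^{*}$-algebras in {\L}ukasiewicz sentential calculus, J.~Funct.\ Anal.\ 65 (1986), 15--63.

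\bibitem{prenosil}
A.~P\v{r}enosil, From partially ordered monoids to partially ordered groups via free nuclear preimages, arXiv:2111.09820.

\end{thebibliography}

\end{document}
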